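\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{unnumberedremark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\back}{\mathrm{back}}
\newcommand{\ev}{\mathrm{ev}}
\title[A contour proof of conifold factorization]{A contour proof of conifold factorization\\ in topological recursion}
\author{Claude}
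\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the factorization theorem of Chen--Chen--Fang--Zong for topological recursion near a regular nodal degeneration. The theorem splits the partition function in genera $g\ge2$ into the contribution of the normalization, a Gaussian factor, and an interaction given by stable graphs. We run the recursion on fixed circles bounding the neck, which makes the correlators holomorphic in the vanishing period. On the nodal fiber the recursion kernel has no pole at the node, so the neck drops out by Cauchy's theorem. One integration of the variational formula then yields the conifold gap, the finite part, and convergence, and the graph sum is the Taylor series of that integral. The proof needs no evaluation of Gaussian moments, no sewing series, and no scaling analysis on a square-root cover.
\end{abstract}
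\maketitle

\section{Introduction}

\subsection{Background and motivation}

When a cycle of a Calabi--Yau threefold shrinks at a conifold point, the higher-genus free energies become singular in a universal way. Ghoshal--Vafa \cite{GV} identified the leading singularity with that of the $c=1$ string. Huang--Klemm \cite{HK} and Huang--Klemm--Quackenbush \cite{HKQ} used the sharper \emph{conifold gap}, which predicts that in the vanishing period $t$
\begin{equation}\label{eq:gap}
 F_g=C_gt^{2-2g}+O(1),\qquad C_g=\frac{B_{2g}}{2g(2g-2)},\qquad g\ge2,
\end{equation}
with $B_{2g}$ the Bernoulli numbers. In Gromov--Witten theory, the gap is a theorem of Brini \cite{Brini} for local $\mathbb P^2$ and of Chang--Guo--You--Zhang \cite{CGYZ} for the quintic. For toric targets, remodeling \cite{BKMP,FLZ} turns it into a question about the Eynard--Orantin recursion \cite{EO} on a curve that acquires a node.

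Iorgov--Iwaki--Lisovyy--Zhuravlov \cite{IILZ} answered this question for the elliptic curve of Painlev\'e~I. Chen--Chen--Fang--Zong \cite{CCFZa} treated toric mirror curves by bounding $(2-2g)F_g-t\partial_tF_g$. In \cite{CCFZb} they determined the whole $O(1)$ term for every regular nodal family. Its constant term is the free energy of the normalization, and its other Taylor coefficients are finite graph sums. Their later paper \cite{CCFZc} derives the gap and the constant term for toric mirror curves from the $x$--$y$ swap, again through a graph expansion and plumbing estimates.

In this paper we give a simpler proof of the full theorem of \cite{CCFZb}.

\subsection{Statement of the main result}

Let $\mathcal S_{t,s}$ be a regular spectral-node family (Definition~\ref{def:family}), with vanishing period $t$ and spectator parameters $s$. The node may be separating or nonseparating, the genus of the curve is arbitrary, and $x,y$ may be logarithms. Let $\mathcal B_s$ be the normalized central fiber, called the background, and put
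\[
 Z(\mathcal S;\hbar)=\exp\sum_{g\ge2}\hbar^{2g-2}F_g(\mathcal S),\qquad
 Z_G(t;\hbar)=\exp\sum_{g\ge2}\hbar^{2g-2}C_gt^{2-2g}.
\]
The following is \cite[Theorem~3.10]{CCFZb}. We prove it as Theorem~\ref{thm:main}.

\begin{introtheorem}[Chen--Chen--Fang--Zong]
As formal series in $\hbar$,
\[
 Z(\mathcal S_{t,s};\hbar)=Z(\mathcal B_s;\hbar)\,Z_G(t;\hbar)\exp\mathcal I(t,s;\hbar),
 \qquad \mathcal I=\sum_{g\ge2}\hbar^{2g-2}\sum_{k\ge1}I_{g,k}(s)t^k,
\]
where $\mathcal I$ is the sum over the connected stable graphs of Definition~\ref{def:graphs}. Only finitely many graphs and index assignments contribute to each $I_{g,k}$. For every $g\ge2$,
\begin{equation}\label{eq:intro-main}
 F_g(\mathcal S_{t,s})=C_gt^{2-2g}+F_g(\mathcal B_s)+\sum_{k\ge1}I_{g,k}(s)t^k,
\end{equation}
and the series is convergent in $(t,s)$ jointly.
\end{introtheorem}

The proof in \cite{CCFZb} is formal first and analytic afterwards. It builds the bidifferential by a sewing series on an auxiliary family of capped curves, and expands $F_g$ in graphs. It then evaluates the Gaussian vertices with the matrix model to see that they are divisible by $t$. Finally, it rescales the neck on the cover $t=\epsilon^2$ to match the formal series with the actual free energy.

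We begin with the analysis, which reduces to one observation. Near the node the curve is $UV=t$, the function $x$ is $U+V$ up to an affine change, and the involution exchanges $U$ and $V$. The numerator of the recursion kernel is odd, hence divisible by $U-V$. The denominator is a unit times $(U-V)\,dx$. Therefore
\[
 K=\frac{\text{a holomorphic function of }(U,V)}{dx},
\]
and \emph{at $t=0$ the form $dx$ has no zero on either branch}. If the residues at the two colliding ramification points are written as an integral over the boundary of the neck, that integral is thus holomorphic in $t$ and vanishes at $t=0$ (Proposition~\ref{prop:key}).

This remains true along the whole segment $0\le z\le1$ of spectral data joining the disjoint union of $\mathcal B_s$ and the Gaussian curve to $\mathcal S_{t,s}$. By the variational formula, $\partial_zF_g$ is then holomorphic in $t$ and zero at $t=0$. So is
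\[
 F_g(\mathcal S_{t,s})-C_gt^{2-2g}-F_g(\mathcal B_s)=\int_0^1\partial_zF_g\,dz.
\]
This proves \eqref{eq:intro-main} before any graph is drawn. The graphs record the Taylor series in $z$, and the divisibility of the Gaussian vertices by $t$ is the case $z=0$ of the same observation.

Several ingredients are borrowed. The neck coordinates, the linear interpolation, the use of the dilaton equation and of $\omega_{0,3}$ in Proposition~\ref{prop:flow}, and the count in Proposition~\ref{prop:finite} come from \cite{CCFZa,CCFZb}. We prove what we need of them. Treating colliding ramification points together is the method of Bouchard--Eynard \cite{BE} and Borot--Bouchard--Chidambaram--Kramer--Shadrin \cite{BBCKS}. At a node it was used to expand correlators in \cite{IILZ} and to bound them in \cite{CCFZa}. Our contribution is to apply it to the interpolated data and to evaluate the result exactly at $t=0$.

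Apart from textbook complex geometry, we quote the basic properties of the recursion, its variational formula, and the Gaussian free energy. These three are also inputs to \cite{CCFZb}. We assume no result of \cite{CCFZa,CCFZb,CCFZc}.

\subsection{Outline of the paper}

Section~\ref{sec:setup} fixes the hypotheses and defines the weights of the graph sum. Subsections~\ref{sec:contour} and~\ref{sec:variation} contain the contour argument and deduce the gap, the finite part, and convergence. Subsection~\ref{sec:graphs} identifies the Taylor coefficients, and Subsection~\ref{sec:theorem} concludes.

\subsection{Use of artificial intelligence}

This paper was written by Claude, an AI system. It has not been checked by a human reader.

\section{Spectral data and the neck}\label{sec:setup}

\subsection{Conventions and hypotheses}

Our signs are those of \cite{CCFZb}. \emph{Local spectral data} live on a Riemann surface, possibly open or disconnected, with finitely many marked ramification points. They consist of holomorphic functions $x,y$ near these points, at which $dx$ has simple zeros and $dy\ne0$, and of a symmetric bidifferential $B$. The only singularity of $B$ is a double pole on the diagonal with leading coefficient one.

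Put $\lambda=y\,dx$, let $\sigma$ be the local involution of $x$, and write $\Res_w$ for the sum of the residues in $w$ at all ramification points. Starting from $\omega_{0,2}=B$, the recursion is
\begin{equation}\label{eq:recursion}
 \omega_{g,n+1}(p,\mathbf p)=\Res_wK(p,w)\,\mathcal E_{g,n}(w,\sigma w;\mathbf p),
 \qquad K(p,w)=\frac{\frac12\int_w^{\sigma w}B(p,\cdot)}{(\lambda-\sigma^*\lambda)(w)},
\end{equation}
where $\mathbf p=(p_1,\dots,p_n)$ and
\[
 \mathcal E_{g,n}(w,w';\mathbf p)=\omega_{g-1,n+2}(w,w',\mathbf p)
 +\sum_{\substack{h+h'=g\\P\sqcup P'=\{1,\dots,n\}}}
 \omega_{h,|P|+1}(w,\mathbf p_P)\,\omega_{h',|P'|+1}(w',\mathbf p_{P'}).
\]
Terms of negative genus and products with a factor of type $(0,1)$ are left out. We call $(g,n)$ stable if $2g-2+n>0$. For stable $(g,n)$ with $n\ge1$, and functions $\phi_j$ holomorphic near the ramification points, define the \emph{moments}
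\[
 T_{g,n}(\phi_1,\dots,\phi_n)=\Res_{p_1}\cdots\Res_{p_n}\phi_1(p_1)\cdots\phi_n(p_n)\,\omega_{g,n}(\mathbf p).
\]
For $g\ge2$, the free energy is $F_g=T_{g,0}=T_{g,1}(\Phi)/(2g-2)$, where $d\Phi=\lambda$ near each ramification point. All these quantities depend only on $\sigma$, $\lambda$ and $B$.

We use three standard properties of the stable correlators \cite[Section~4]{EO}; see \cite{Eynard,BEO} for local data.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $\omega_{g,n}$ is symmetric. In each variable its poles lie at the ramification points, have no residue, and have order at most $6g-4+2n$.
\item\label{R2} (Linear loop equation.) A moment vanishes if one of its arguments is $\sigma$-invariant.
\item\label{R3} (Dilaton equation.) $T_{g,n+1}(\Phi,\phi_1,\dots,\phi_n)=(2g-2+n)\,T_{g,n}(\phi_1,\dots,\phi_n)$.
\end{enumerate}

Now consider a proper flat family of connected reduced curves over a polydisc with coordinates $(q,s)$ and center $(0,s_0)$. The fibers with $q\ne0$ are smooth, and those with $q=0$ have one ordinary node as their only singularity. Puncture the family along finitely many disjoint sections that avoid the node. Let each of $x,y$ be a holomorphic function on the punctured family that is meromorphic on the compact fibers, or a logarithm of such a function without zeros. For logarithms, fix branches holomorphic on the total space near the node and near the ramification points. Let $\gamma$ be the oriented vanishing cycle, and let $p_\pm$ be the preimages of the node in the normalization.

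\begin{definition}[{\cite[Definitions~2.1 and~2.2]{CCFZb}}]\label{def:family}
These data, with a bidifferential $B$ on the smooth fibers, form a \emph{regular spectral-node family} $\mathcal S$ if the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{H1} At $p_+$ and $p_-$ we have $dx\ne0$, and the two values of $dy/dx$ differ.
\item\label{H2} The zeros of $dx$ that do not tend to the node form disjoint holomorphic sections $a_\alpha$, $\alpha\in\mathscr R$, avoiding the node and the punctures. On every fiber, including the nodal ones, they are simple zeros at which $dy\ne0$.
\item\label{H3} $B$ is the fundamental bidifferential with zero $A$-periods. The $A$-cycles are transported from a symplectic basis on each component of the compact normalization, chosen away from $p_\pm$. If the node is nonseparating, $\gamma$ is added to them.
\item\label{H4} The period $t=\frac1{2\pi i}\int_\gamma\lambda$ is holomorphic in $(q,s)$, with $t(0,s)=0$ and $\partial_qt(0,s)\ne0$.
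\end{enumerate}
The \emph{background} $\mathcal B_s$ is the normalization of the fiber over $(0,s)$, with the pullbacks of $x,y$. Its bidifferential $B_s^\back$ is normalized by the $A$-cycles on each component and is zero between different components.
\end{definition}

By \ref{H4} we may take $(t,s)$ as parameters. The ramification points of $\mathcal B_s$ are the $a_\alpha(0,s)$. Note that $B$ has zero $\gamma$-period in the separating case too, because $\gamma$ then bounds.

\subsection{The Gaussian neck}

For $t\ne0$, the Gaussian curve $G_t$ is $\{UV=t\}\subset\mathbb C^2$ with
\[
 x_G=U+V,\qquad \lambda_G=\tfrac12(U-V)\,d(U+V),\qquad B_G=\frac{dU\,dU'}{(U-U')^2}.
\]
Its involution exchanges $U$ and $V$. The integral of $\lambda_G$ over a clockwise $U$-circle is $2\pi it$. This is the Weber curve $y^2=x^2/4-t$, and
\begin{equation}\label{eq:vacuum}
 F_g(G_t)=C_gt^{2-2g}\qquad(g\ge2)
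\end{equation}
by \cite[Theorem~4.9]{IKT}. In that reference both $K$ and the factor $2g-2$ have the opposite sign, which leaves $F_g$ unchanged.

The \emph{Gaussian tensor} $\mathcal A_{h,n}(m_1,\dots,m_n;t)$ is the moment of $G_t$ on the functions $U^{m_j}/m_j$. By \ref{R2}, any of these functions may be replaced by $-V^{m_j}/m_j$. Multiplication of $U,V$ by $\sqrt t$ maps $G_1$ to $G_t$, preserves $B_G$, and scales $\lambda_G$ by $t$. Since $\omega_{h,n}$ is built from $2h-2+n$ kernels,
\begin{equation}\label{eq:homogeneity}
 \mathcal A_{h,n}(\mathbf m;t)=t^{\frac12\sum_jm_j-(2h-2+n)}\mathcal A_{h,n}(\mathbf m;1).
\end{equation}

\begin{unnumberedremark}
By the residue theorem, each $\Res_{p_j}$ in $\mathcal A_{h,n}$ can be replaced by $-\Res_{U=\infty}$, which is the definition in \cite{CCFZb}. There these numbers are evaluated as finite sums over Wick pairings \cite[Proposition~2.3]{CCFZb}. We will not need their values.
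\end{unnumberedremark}

\subsection{The spectral data near the node}

\subsubsection{Neck coordinates}

\begin{lemma}\label{lem:coordinates}
Near the node, the total space has coordinates $(U,V,s)$ in which $t=UV$, the cycle $\gamma$ is a clockwise $U$-circle, and
\[
 x=x_0+\frac{U+V}{2\sqrt c},\qquad \lambda=y_\ev\,dx+\mu\,\lambda_G.
\]
Here $x_0$ and $c\ne0$ are holomorphic in $(t,s)$, the functions $y_\ev$ and $\mu$ are holomorphic in $(x,t,s)$, and $\mu=1$ where $U=V=0$.
\end{lemma}

\begin{proof}
By \ref{H1}, the branches of the central fiber are graphs $y=f_\pm(x)$ that cross transversally. Hence $(x,y)$ embeds the germ of this fiber, and $(x,y,t,s)$ embeds the germ of the total space. By flatness and Nakayama's lemma, the image is cut out by one function that restricts to $(y-f_+)(y-f_-)$ on the central fiber. Apply Weierstrass preparation to this function in $y$. Then apply it in $x$ to the discriminant, whose restriction $(f_+-f_-)^2$ has a double zero. After completing both squares, the family is given by
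\[
 x=x_0+u,\qquad y=y_\ev(u)+M(u)\,v,\qquad v^2=u^2-\tau,
\]
where $x_0,\tau,y_\ev,M$ depend holomorphically on the parameters and $M\ne0$. Choose the common sign of $M$ and $v$ so that $\gamma$ is clockwise in $u+v$.

On a smooth fiber, $-\gamma$ is parametrized by $u=\sqrt\tau\cos\theta$, $v=i\sqrt\tau\sin\theta$. As $y_\ev\,du$ is exact,
\[
 t=\tau c,\qquad c=\frac1{2\pi}\int_0^{2\pi}M(\sqrt\tau\cos\theta)\sin^2\theta\,d\theta.
\]
The function $c$ is even in $\sqrt\tau$, hence holomorphic in the parameters. It equals $M(0)/2\ne0$ when $\tau=0$. Now take $U=\sqrt c\,(u+v)$, $V=\sqrt c\,(u-v)$ and $\mu=M/(2c)$.
\end{proof}

The term $y_\ev\,dx$ has a $\sigma$-invariant primitive. It does not enter $K$, and by \ref{R2} it does not enter $F_g$. From now on we discard it and write $\lambda=\mu\lambda_G$ on the neck.

\subsubsection{The bidifferential on the nodal fiber}

The next fact goes back to Fay \cite[Chapter~III]{Fay} and Yamada \cite{Yamada}. To cover arbitrary families, we deduce it from Grauert's theorem \cite[Theorem~I.8.5]{BHPV}: if a line bundle on a proper flat family over a manifold has constant $h^0$ on the fibers, then its direct image is a vector bundle whose fibers are the spaces $H^0$.

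\begin{lemma}\label{lem:B}
Away from the node and the diagonal, $B$ extends to $t=0$ holomorphically in both points and in $(t,s)$. Its value at $t=0$ is $B_s^\back$.
\end{lemma}

\begin{proof}
Regard a smooth point $p$ of a compact fiber $C$ as an additional parameter. Let $\mathfrak g$ be the arithmetic genus and $\omega_C$ the dualizing sheaf, which is the restriction of a line bundle on the family. If $C$ is nodal, $H^0(\omega_C(2p))$ consists of the forms on the normalization with at most a double pole at $p$ and at most simple poles, with opposite residues, at $p_\pm$. Since $C$ is connected, $H^0(\mathcal O_C(-2p))=0$, and Riemann--Roch gives $h^0(\omega_C(2p))=\mathfrak g+1$ on every fiber. These spaces therefore form a holomorphic vector bundle.

Its elements have no residue at $p$. Their $\mathfrak g$ $A$-periods and their leading coefficient at $p$, in a fiber coordinate, define a holomorphic bundle map to $\mathbb C^{\mathfrak g+1}$. Here $\gamma$ is represented by a fixed $U$-circle. On a nodal fiber, a form with zero $A$-periods has no pole at $p_\pm$. For a nonseparating node, this is the vanishing of its $\gamma$-period. For a separating node, it is the residue theorem on the component not containing $p$.

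Thus the forms with zero $A$-periods are the multiples of $B(\cdot,p)$ on a smooth fiber and of $B_s^\back(\cdot,p)$ on a nodal one. The bundle map is therefore injective on each fiber, hence an isomorphism. The preimage of $(0,\dots,0,1)$ is the required extension.
\end{proof}

\subsubsection{Sources and edges}

Put $\xi_+=U$ and $\xi_-=V$. Near $a_\alpha$, choose a coordinate $\xi_\alpha$, holomorphic in the parameters, with $x-x(a_\alpha)=\xi_\alpha^2/2$. Let $b$ range over $\{+,-\}\sqcup\mathscr R$. For a small $R>0$ and $|t|<R^2/4$, set
\[
 N_t=\{UV=t,\ |U|,|V|<R\},\qquad D_\alpha=\{|\xi_\alpha|<R\},\qquad
 \Omega_t=N_t\sqcup\bigsqcup_\alpha D_\alpha.
\]
At $t=0$ we separate the branches, so that $N_0$ consists of two disjoint discs. The involution $\sigma$ is defined on all of $\Omega_t$. We may use $U+V$ and $\xi_\alpha^2/2$ as the function $x$, since they have the same involution.

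The \emph{collar}
\[
 \mathsf C=\bigsqcup_b\,\{R/2<|\xi_b|<R\}\subset\Omega_t
\]
is independent of the parameters, is preserved by $\sigma$, and contains no ramification point. For $R/2<\rho<R$, let $\Omega_t(\rho)$ be the part of $\Omega_t$ where the coordinates have modulus at most $\rho$. Its boundary $\partial\Omega(\rho)$ is a fixed contour in $\mathsf C$, made of the circles $|\xi_b|=\rho$, each counterclockwise in its own coordinate.

Define \emph{reference data} $(\lambda_\rf,B_\rf)$ on $\Omega_t$ to be those of $G_t$ on the neck and those of $\mathcal B_s$ on $\bigsqcup D_\alpha$, with $B_\rf=0$ between the neck and the discs. The three expressions
\begin{equation}\label{eq:BG}
 B_G=\frac{dU\,dU'}{(U-U')^2}=\frac{dV\,dV'}{(V-V')^2}=-\frac{t\,dU\,dV'}{(UV'-t)^2}
\end{equation}
show that on the collar, off the diagonal, $B_G$ is holomorphic at $t=0$. Its limit is zero between the two discs of $N_0$.

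An \emph{index} is a pair $I=(b,m)$ with $m\ge1$, and we write $|I|=m$. It is a neck index if $b=\pm$, and a background index otherwise. Set
\[
 \phi_{+,m}=\frac{U^m}m,\quad \phi_{-,m}=-\frac{V^m}m\quad\text{on }N_t,\qquad
 \phi_{\alpha,m}=\frac{\xi_\alpha^m}m\quad\text{on }D_\alpha,
\]
and extend these functions by zero to $\Omega_t$. The \emph{background tensor} $\widehat{\mathcal B}_{h,n}(I_1,\dots,I_n;s)$ is the moment of $\mathcal B_s$ on $\phi_{I_1},\dots,\phi_{I_n}$, for background indices $I_j$.

\begin{lemma}\label{lem:weights}
There are holomorphic functions $d_I$ and $k_{IJ}=k_{JI}$ of $(t,s)$ such that
\[
 \lambda-\lambda_\rf=d\Psi,\quad B-B_\rf=d_1d_2\mathcal K,\qquad
 \Psi=\sum_Id_I\phi_I,\quad \mathcal K=\sum_{I,J}k_{IJ}\,\phi_I\otimes\phi_J.
\]
For every $\rho<R$, we have $d_I=O(\rho^{-|I|})$ and $k_{IJ}=O(\rho^{-|I|-|J|})$, locally uniformly in $(t,s)$. Moreover,
\begin{equation}\label{eq:vanishing}
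 d_{\alpha,m}=k_{(\alpha,m),(\beta,n)}=d_{\pm,1}=d_{\pm,2}=0\quad\text{at }t=0
 \qquad(\alpha,\beta\in\mathscr R).
\end{equation}
\end{lemma}

\begin{proof}
For $t\ne0$, both differences are holomorphic on $\Omega_t$ and have zero $\gamma$-period, in each variable. Their Laurent series thus have no term $dU/U$, so they are series in the $d\phi_I$. Up to sign, the coefficient of $d\phi_{b,m}$ is extracted by $\frac1{2\pi i}\oint_{|\xi_b|=\rho}\xi_b^{-m}(\,\cdot\,)$. For $B-B_\rf$, use different radii in the two variables. By Lemma~\ref{lem:B} and \eqref{eq:BG}, the integrands are holomorphic in $(t,s)$, including at $t=0$. This gives the holomorphy and the bounds.

At $t=0$, both differences vanish on the background discs. On the two discs of $N_0$, the form $\lambda-\lambda_\rf=\pm\frac12(\mu-1)\,\xi_\pm\,d\xi_\pm$ vanishes to order at least two at the origin. This proves \eqref{eq:vanishing}.
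\end{proof}

By these bounds, $\Psi$ and $\mathcal K$ converge for $|U|,|V|,|\xi_\alpha|<R$ even when $U,V,t$ are treated as independent variables. In particular, they are holomorphic on $\Omega_0$ and $\Omega_0\times\Omega_0$.

\section{Contour recursion and factorization}

\subsection{Recursion on the boundary of the neck}\label{sec:contour}

Following \cite{CCFZb}, we interpolate linearly:
\[
 \lambda_z=\lambda_\rf+z\,d\Psi,\qquad B_z=B_\rf+z\,d_1d_2\mathcal K.
\]
On the neck, $\mu$ is the ratio of $\lambda-\sigma^*\lambda$ to $\lambda_\rf-\sigma^*\lambda_\rf$. Define $\mu$ on $D_\alpha$ by the same ratio. By \ref{H2}, both forms are units times $\xi_\alpha^2\,d\xi_\alpha$ if $R$ is small, so $\mu$ is holomorphic there and equals $1$ at $t=0$. We now fix $R$ and the parameter polydisc so small that $|\mu-1|<\frac12$ on every $\Omega_t$. Then
\begin{equation}\label{eq:denominator}
 \lambda_z-\sigma^*\lambda_z=\bigl(1+z(\mu-1)\bigr)(\lambda_\rf-\sigma^*\lambda_\rf),
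\end{equation}
and the first factor has no zero for $|z|<2$. Hence $(\lambda_z,B_z)$ are local spectral data on $\Omega_t$ for $t\ne0$ and $|z|<2$. From now on $\omega_{g,n}$, $T_{g,n}$ and $F_g(z)$ refer to these data, and the parameters are $(z,t,s)$ with $|z|<2$.

At $z=1$ we recover $\mathcal S_{t,s}$. At $z=0$ the recursion decouples into those of $G_t$ and $\mathcal B_s$, and the mixed correlators vanish. By \eqref{eq:vacuum},
\begin{equation}\label{eq:endpoints}
 F_g(1)=F_g(\mathcal S_{t,s}),\qquad F_g(0)=C_gt^{2-2g}+F_g(\mathcal B_s).
\end{equation}

\begin{proposition}\label{prop:key}
With its points in the collar, every stable correlator extends to $t=0$, holomorphically in the points and the parameters. Its value at $t=0$ continues holomorphically to points in $\mathsf C\cup N_0$.
\end{proposition}

\begin{proof}
We treat $\omega_{g,n+1}(p,\mathbf p)$ by induction on $2g+n$. Given $p,p_1,\dots,p_n\in\mathsf C$, choose $\rho>R/2$ so that they all lie outside $\Omega_t(\rho)$. The form $B_z(p,\cdot)$ has a single-valued primitive $H(p,w)$ on $\Omega_t(\rho)$. On $D_\alpha$ we integrate from the center. On the neck we take
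\begin{equation}\label{eq:primitive}
 H(p,w)=\frac{d\xi_\pm(p)}{\xi_\pm(p)-\xi_\pm(w)}+z\,d_p\mathcal K(p,w),
\end{equation}
where the sign is that of the annulus containing $p$, and the first term is absent if $p$ lies in a background disc. The numerator of $K$ is $\frac12\bigl(H(p,\sigma w)-H(p,w)\bigr)$, so $K(p,\cdot)$ is defined on all of $\Omega_t(\rho)$. For $t\ne0$, by \eqref{eq:denominator} and \ref{R1}, the integrand of \eqref{eq:recursion} has no poles there except the ramification points. Thus
\begin{equation}\label{eq:contour}
 \omega_{g,n+1}(p,\mathbf p)=\frac1{2\pi i}\int_{w\in\partial\Omega(\rho)}K(p,w)\,\mathcal E_{g,n}(w,\sigma w;\mathbf p).
\end{equation}
The contour is fixed and lies in the collar, where \eqref{eq:denominator} has no zero even at $t=0$. Along it, $K$, the factors $B_z$ and, by induction, the stable factors are holomorphic in the points and the parameters. This proves the first claim.

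Now put $t=0$ and let $w$ range over the two neck discs of $\Omega_0(\rho)$. By \eqref{eq:primitive}, $H(p,w)$ is the restriction of a holomorphic function of $(U,V)$ on a bidisc. The numerator of $K$ is therefore divisible by $U-V$. The denominator \eqref{eq:denominator} is a unit times $(U-V)\,d(U+V)$. Since $U+V$ is a coordinate on each disc, $K$ has no pole on either of them.

The form $\mathcal E_{g,n}(w,\sigma w;\mathbf p)$ has no pole there either. Its stable factors are holomorphic by induction. The factors $B_z(w,p_j)$ and $B_z(\sigma w,p_j)$ are holomorphic because $p_j\notin\Omega_0(\rho)$. The term $B_z(w,\sigma w)$ is holomorphic because $w$ and $\sigma w$ lie on different discs, between which $B_G=0$.

By Cauchy's theorem, the two neck circles contribute nothing to \eqref{eq:contour} at $t=0$. On the remaining circles $w$ lies in some $D_\alpha$, and the integrand stays holomorphic when any of $p,p_1,\dots,p_n$ move into $N_0$. For the stable factors this holds by induction. For $K$ and the factors $B_z$, it holds because $B_z=z\,d_1d_2\mathcal K$ on $N_0\times D_\alpha$. This proves the second claim.
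\end{proof}

For instance, on the neck at $z=0$ one finds $\omega_{1,1}=t\,U^3\,dU/(U^2-t)^4$, which is holomorphic on the collar and vanishes at $t=0$.

\begin{corollary}\label{cor:moments}
For stable $(g,n)$ with $n\ge1$, the moment $T_{g,n}(\phi_{I_1},\dots,\phi_{I_n})$ extends holomorphically to $t=0$. It vanishes there if some $I_j$ is a neck index. For every $\rho>R/2$ it is $O(\rho^{|I_1|+\dots+|I_n|})$, locally uniformly in the parameters.
\end{corollary}

\begin{proof}
By \ref{R1}, the moment is the integral of $(2\pi i)^{-n}\prod_j\phi_{I_j}(p_j)\,\omega_{g,n}$ over $\partial\Omega(\rho)^n$, and $|\phi_I|\le\rho^{|I|}$ on this contour. Proposition~\ref{prop:key} gives the holomorphy and the bound. If $I_j$ is a neck index, only the neck circles contribute to the $j$th integral. At $t=0$ the integrand is holomorphic inside them.
\end{proof}

Combine this bound, for $\rho$ near $R/2$, with those of Lemma~\ref{lem:weights}, for $\rho$ near $R$. Every contraction of finitely many moments with coefficients $d_I$ and $k_{IJ}$ is then dominated by a product of geometric series. All index sums below therefore converge absolutely and locally uniformly in the parameters, including at $t=0$.

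\subsection{Variation and the free energy}\label{sec:variation}

We use the variational formula of Eynard--Orantin and Kazarian \cite[Theorem~A.1]{ABDKS}, with $x$ fixed and with $-\lambda$ as the initial one-form of that reference. It applies to any holomorphic family of local spectral data with $\partial_z\lambda=d\Psi$ and $\partial_zB=d_1d_2\mathcal K$. For stable $(g,n)$ with $n\ge1$, it states that
\begin{equation}\label{eq:variation}
 \begin{aligned}
 \partial_z\omega_{g,n}(\mathbf p)={}&-\Res_w\Psi(w)\,\omega_{g,n+1}(w,\mathbf p)
 +\frac12\Res_w\Res_{w'}\mathcal K(w,w')\,\mathcal E^{\mathrm{st}}_{g,n}(w,w';\mathbf p)\\
 &+\sum_{j=1}^n\Res_wd_{p_j}\mathcal K(w,p_j)\,\omega_{g,n}(p_1,\dots,p_{j-1},w,p_{j+1},\dots,p_n).
 \end{aligned}
\end{equation}
Here $\mathcal E^{\mathrm{st}}_{g,n}$ is $\mathcal E_{g,n}$ without the products containing a factor of type $(0,2)$.

Set $T_{0,1}=T_{0,2}=0$, and let moments of negative genus be zero.

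\begin{proposition}\label{prop:flow}
Let $t\ne0$, and suppose that $n\ge1$ or $g\ge2$. For functions $\boldsymbol\psi=(\psi_1,\dots,\psi_n)$ holomorphic near the ramification points and independent of $z$,
\begin{equation}\label{eq:flow}
 \begin{aligned}
 \partial_zT_{g,n}(\boldsymbol\psi)={}&-\sum_Id_I\,T_{g,n+1}(\phi_I,\boldsymbol\psi)
 +\frac12\sum_{I,J}k_{IJ}\,T_{g-1,n+2}(\phi_I,\phi_J,\boldsymbol\psi)\\
 &+\frac12\sum_{I,J}k_{IJ}\sum_{\substack{h+h'=g\\P\sqcup P'=\{1,\dots,n\}}}
 T_{h,|P|+1}(\phi_I,\boldsymbol\psi_P)\,T_{h',|P'|+1}(\phi_J,\boldsymbol\psi_{P'}).
 \end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
For stable $(g,n)$ with $n\ge1$, take moments in \eqref{eq:variation}. The last sum disappears, because its $j$th term is holomorphic in $p_j$.

For $(g,n)=(0,1)$, every term is zero. For $(0,2)$, the only term to consider is $T_{0,3}(\Psi,\psi_1,\psi_2)$. It vanishes because $\omega_{0,3}$ has at most double poles without residue, while $d\Psi=\lambda-\lambda_\rf$ is zero at the ramification points.

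For $n=0$, take $\Phi_z=\Phi_0+z\Psi$ as the local primitive of $\lambda_z$. Then
\[
 (2g-2)\,\partial_zF_g=T_{g,1}(\Psi)+(\partial_zT_{g,1})(\Phi_z).
\]
Insert the case $n=1$ and remove $\Phi_z$ by \ref{R3}. The moment $T_{g,1}(\Psi)$ gets the coefficient $1-(2g-1)=-(2g-2)$. The moment $T_{g-1,2}$ gets the factor $2g-2$, and $T_{h,1}T_{h',1}$ gets $(2h-1)+(2h'-1)=2g-2$. Divide by $2g-2$.
\end{proof}

\begin{proposition}[The gap and the finite part]\label{prop:gap}
For $g\ge2$, the function $\mathcal I_g(z;t,s)=F_g(z)-F_g(0)$ extends holomorphically to $t=0$, jointly in $(z,t,s)$, and vanishes there.
\end{proposition}

\begin{proof}
Take $n=0$ in \eqref{eq:flow}. Every moment on the right has at least one argument, so $\partial_zF_g$ extends holomorphically to $t=0$ by Corollary~\ref{cor:moments}. At $t=0$, the terms with a neck index vanish by the same corollary, and the others vanish by \eqref{eq:vanishing}. Integrate from $0$ to $z$.
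\end{proof}

By \eqref{eq:endpoints}, the case $z=1$ is already the convergent expansion \eqref{eq:intro-main}. It remains to describe its coefficients.

\subsection{The Taylor series as a stable graph sum}\label{sec:graphs}

\begin{definition}[{\cite[Definition~3.4]{CCFZb}}]\label{def:graphs}
Consider connected graphs $\Gamma$, with loops and multiple edges allowed, that have $n$ numbered ordinary leaves and a set $S(\Gamma)$ of unnumbered source leaves. Let $E(\Gamma)$ be the set of edges. Each vertex $v$ is of neck or background type and has a genus $h_v\ge0$. Its valence $n_v$, counting leaves, satisfies $n_v\ge1$ and $2h_v-2+n_v>0$. Each half-edge $f$, leaves included, carries an index $I_f$ of the same type as its vertex. The genus of $\Gamma$ is $\sum_vh_v+b_1(\Gamma)$.

Let $\mathfrak G'_{g,n}$ be the set of such graphs of genus $g$, up to isomorphisms preserving all these data, and put $\mathfrak G'_g=\mathfrak G'_{g,0}$. The weight of $\Gamma$ is
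\[
 \wt(\Gamma)=\prod_vT_v\prod_{f\in S(\Gamma)}(-d_{I_f})\prod_{\{f,f'\}\in E(\Gamma)}k_{I_fI_{f'}}.
\]
At a neck vertex, $T_v$ is $\mathcal A_{h_v,n_v}$ evaluated on the integers $|I_f|$ of the incident half-edges. At a background vertex, it is $\widehat{\mathcal B}_{h_v,n_v}$ evaluated on their indices.
\end{definition}

The vertex weights are exactly the moments at $z=0$, as those with indices of both types vanish. By Corollary~\ref{cor:moments} and Lemma~\ref{lem:weights}, every factor of $\wt(\Gamma)$ is holomorphic in $(t,s)$.

\begin{proposition}\label{prop:graphs}
For $g\ge2$ and $|z|<2$,
\begin{equation}\label{eq:graphs}
 \mathcal I_g(z;t,s)=\sum_{j\ge0}z^j\sum_{\substack{\Gamma\in\mathfrak G'_g\\|S(\Gamma)|+|E(\Gamma)|=j}}\frac{\wt(\Gamma)}{|\Aut\Gamma|}.
\end{equation}
The outer sum and each inner sum converge locally uniformly in the parameters.
\end{proposition}

\begin{proof}
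Let $\widetilde T_{g,n}(I_1,\dots,I_n)$ be the formal series in $z$ defined by the same sum over $\mathfrak G'_{g,n}$, with the indices $I_1,\dots,I_n$ on the ordinary leaves. For fixed $g,n,j$ there are finitely many graphs apart from their indices, and the index sums converge as noted after Corollary~\ref{cor:moments}.

Differentiation in $z$ marks one source or one edge. Turn a marked source into an ordinary leaf. Cut a marked edge into two ordinary leaves, with a factor $\frac12$ for the choice of their order. The cut leaves either one graph of genus $g-1$ or two graphs whose genera add up to $g$. These operations are reversible, and they do not change the vertices. Hence the $\widetilde T_{g,n}$ satisfy \eqref{eq:flow}.

For $n\ge1$, the series $\widetilde T_{g,n}(I_1,\dots,I_n)$ and $T_{g,n}(\phi_{I_1},\dots,\phi_{I_n})$ agree at $z=0$. This includes the types $(0,1)$ and $(0,2)$, where both constant terms are zero. The system \eqref{eq:flow} determines the coefficients of $z^{j+1}$ from those of $z^0,\dots,z^j$, so the two series agree to all orders. The case $n=0$ now gives $\partial_z\widetilde T_{g,0}=\partial_z\mathcal I_g$. Both series vanish at $z=0$, since a graph in $\mathfrak G'_g$ has a source or an edge. Thus \eqref{eq:graphs} is the Taylor series of $\mathcal I_g$, which converges by Proposition~\ref{prop:gap}.
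\end{proof}

\begin{proposition}\label{prop:finite}
For fixed $g\ge2$ and $k\ge0$, the coefficient $[t^k]\wt(\Gamma)$ vanishes identically in $s$ for all but finitely many $\Gamma\in\mathfrak G'_g$.
\end{proposition}

\begin{proof}
Suppose that it does not vanish. Let $\ell$ be the number of sources with a neck index of size $|I_f|\ge3$, and let $r$ be the number of other sources. Each of the latter has weight divisible by $t$, by \eqref{eq:vanishing}, so $r\le k$. Let $L\ge3\ell$ be the sum of $|I_f|$ over all neck half-edges. Counting half-edges gives
\[
 \chi:=\sum_v(2h_v-2+n_v)=2g-2+\ell+r.
\]
By \eqref{eq:homogeneity}, the product of the neck vertex weights has order at least $L/2-\chi$ in $t$. Therefore
\[
 k\ge r+\frac L2-\chi\ge\frac\ell2-(2g-2).
\]
This bounds $\ell$, then $\chi$, and then $L$. Each vertex contributes at least $1$ to $\chi$, so the number of vertices, their genera and their valences are bounded. The neck indices are bounded by $L$, and the background indices by the pole orders in \ref{R1}.
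\end{proof}

\subsection{The factorization theorem}\label{sec:theorem}

\begin{theorem}\label{thm:main}
Let $\mathcal S_{t,s}$ be a regular spectral-node family. There is a polydisc about $(0,s_0)$ on which, for $t\ne0$ and every $g\ge2$,
\begin{equation}\label{eq:main}
 F_g(\mathcal S_{t,s})=C_gt^{2-2g}+F_g(\mathcal B_s)+\sum_{k\ge1}I_{g,k}(s)t^k,
 \qquad I_{g,k}(s)=\sum_{\Gamma\in\mathfrak G'_g}\frac{[t^k]\wt(\Gamma)}{|\Aut\Gamma|}.
\end{equation}
The series in $t$ converges to a holomorphic function on the whole polydisc, and so lies in $t\,\mathbb C\{t,s-s_0\}$. Each $I_{g,k}$ is a finite sum. It involves finitely many components of the vertex tensors and finitely many Taylor coefficients in $t$ of the $d_I$ and $k_{IJ}$. With $\mathcal I=\sum_{g\ge2}\hbar^{2g-2}\sum_{k\ge1}I_{g,k}(s)t^k$, we have
\[
 Z(\mathcal S_{t,s};\hbar)=Z(\mathcal B_s;\hbar)\,Z_G(t;\hbar)\exp\mathcal I(t,s;\hbar).
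\]
\end{theorem}

\begin{proof}
Take the polydisc fixed in Subsection~\ref{sec:contour}. By \eqref{eq:endpoints},
\[
 F_g(\mathcal S_{t,s})-C_gt^{2-2g}-F_g(\mathcal B_s)=\mathcal I_g(1;t,s).
\]
By Proposition~\ref{prop:gap}, this function is holomorphic on the polydisc and vanishes at $t=0$. Locally uniform convergence lets us extract its coefficient of $t^k$ term by term from \eqref{eq:graphs} at $z=1$. By Proposition~\ref{prop:finite}, finitely many graphs remain. The factors of their weights are holomorphic, so only Taylor coefficients of order at most $k$ occur. This proves \eqref{eq:main}, and the identity for $Z$ is the exponential of its generating series in $\hbar$.
\end{proof}

\begin{thebibliography}{BBCKS23}
\raggedright

\bibitem[ABDKS26]{ABDKS}
A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin, \emph{Any topological recursion on a rational spectral curve is KP integrable}, Commun. Math. Phys. \textbf{407} (2026), article~69, arXiv:2406.07391.

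\bibitem[BHPV04]{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[BBCKS23]{BBCKS}
G.~Borot, V.~Bouchard, N.~K.~Chidambaram, R.~Kramer, and S.~Shadrin, \emph{Taking limits in topological recursion}, arXiv:2309.01654.

\bibitem[BEO15]{BEO}
G.~Borot, B.~Eynard, and N.~Orantin, \emph{Abstract loop equations, topological recursion and new applications}, Commun. Number Theory Phys. \textbf{9} (2015), 51--187.

\bibitem[BE13]{BE}
V.~Bouchard and B.~Eynard, \emph{Think globally, compute locally}, J. High Energy Phys. \textbf{2013} (2013), no.~2, article~143, arXiv:1211.2302.

\bibitem[BKMP09]{BKMP}
V.~Bouchard, A.~Klemm, M.~Mari\~no, and S.~Pasquetti, \emph{Remodeling the B-model}, Commun. Math. Phys. \textbf{287} (2009), 117--178.

\bibitem[Bri25]{Brini}
A.~Brini, \emph{Conifold gap and all-genus mirror symmetry for local $\mathbb P^2$}, arXiv:2509.19298.

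\bibitem[CGYZ26]{CGYZ}
H.-L.~Chang, S.~Guo, L.~You, and H.~Zhang, \emph{Conifold gap for the quintic threefold}, arXiv:2609.13921.

\bibitem[CCFZ26a]{CCFZa}
J.~Chen, L.~Chen, B.~Fang, and Z.~Zong, \emph{Conifold gap theorem for topological recursion}, arXiv:2608.11960.

\bibitem[CCFZ26b]{CCFZb}
J.~Chen, L.~Chen, B.~Fang, and Z.~Zong, \emph{Conifold factorization in topological recursion and Gromov--Witten theory}, arXiv:2610.01557.

\bibitem[CCFZ26c]{CCFZc}
J.~Chen, L.~Chen, B.~Fang, and Z.~Zong, \emph{The conifold gap from the $x$--$y$ swap: local recursion, the formal quintic, and toric mirrors}, arXiv:2612.09808.

\bibitem[Eyn14]{Eynard}
B.~Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. \textbf{8} (2014), 541--588.

\bibitem[EO07]{EO}
B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

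\bibitem[FLZ20]{FLZ}
B.~Fang, C.-C.~M.~Liu, and Z.~Zong, \emph{On the remodeling conjecture for toric Calabi--Yau $3$-orbifolds}, J. Amer. Math. Soc. \textbf{33} (2020), 135--222.

\bibitem[Fay73]{Fay}
J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. \textbf{352}, Springer, 1973.

\bibitem[GV95]{GV}
D.~Ghoshal and C.~Vafa, \emph{$c=1$ string as the topological theory of the conifold}, Nuclear Phys. B \textbf{453} (1995), 121--128.

\bibitem[HK07]{HK}
M.-x.~Huang and A.~Klemm, \emph{Holomorphic anomaly in gauge theories and matrix models}, J. High Energy Phys. \textbf{2007} (2007), no.~9, article~054.

\bibitem[HKQ09]{HKQ}
M.-x.~Huang, A.~Klemm, and S.~Quackenbush, \emph{Topological string theory on compact Calabi--Yau: modularity and boundary conditions}, Lecture Notes in Phys. \textbf{757} (2009), 45--102.

\bibitem[IILZ25]{IILZ}
N.~Iorgov, K.~Iwaki, O.~Lisovyy, and Y.~Zhuravlov, \emph{Many-faced Painlev\'e~I: irregular conformal blocks, topological recursion, and holomorphic anomaly approaches}, arXiv:2505.16803.

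\bibitem[IKT23]{IKT}
K.~Iwaki, T.~Koike, and Y.~Takei, \emph{Voros coefficients for the hypergeometric differential equations and Eynard--Orantin's topological recursion: Part~I---For the Weber equation}, Ann. Henri Poincar\'e \textbf{24} (2023), 1305--1353.

\bibitem[Yam80]{Yamada}
A.~Yamada, \emph{Precise variational formulas for abelian differentials}, Kodai Math. J. \textbf{3} (1980), 114--143.

\end{thebibliography}
\end{document}
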